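\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\prox}{Prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\allowdisplaybreaks

\title{Proximal Stochastic Average Gradient:\\ Non-Uniform Sampling and the Exact Step-Size Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Stochastic Average Gradient method (SAG) minimizes an average of $n$ convex $L$-smooth functions with one gradient evaluation per iteration. Its original analysis left three questions open: whether the method tolerates a proximal step without a loss of speed, whether it converges under non-uniform sampling, and whether the step size $1/L$ used in practice is valid. We answer all three positively.

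For uniform sampling we find the exact threshold. Proximal SAG converges in expected objective value on every convex composite problem if and only if its step size is smaller than $2n/((2n-1)L)$. For sampling probabilities $p_i$ and smoothness constants $L_i$, every step size below $\min_i np_i/L_i$ gives an $O(1/k)$ rate for the last iterate, and this range is optimal up to a factor $2/(2-\max_i p_i)$. In both ranges the iterates converge almost surely. Under quadratic growth, importance sampling gives the complexity $O((n+\bar L/\mu)\log(1/\epsilon))$, where $\bar L$ is the mean of the $L_i$.

The proofs share some features with the Lyapunov analysis that Walwil and Fercoq developed for randomly extrapolated primal-dual coordinate descent.
\end{abstract}

\section{Introduction}

Variance-reduced methods solve finite-sum problems at a linear rate while looking at a single summand per iteration. The first of them, SAG \cite{LSB,SLB}, stores the last gradient computed for each summand and moves along the average of this table. The direction is a biased estimate of the gradient, and the bias has made SAG much harder to analyze than its unbiased successors. We study SAG on the composite problem
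\begin{equation}\tag{P}\label{P}
\min_{x\in\R^d}\ F(x)=f(x)+g(x),\qquad f=\frac1n\sum_{i=1}^n f_i,
\end{equation}
where each $f_i$ is convex with an $L_i$-Lipschitz gradient and $g$ is convex and possibly nonsmooth.

We draw an analogy with the analysis by Walwil and Fercoq \cite{WF} of a coordinate method for nonconvex saddle point problems. They read an exact subgradient off the proximal step. They extrapolate the random block increment by the number of blocks, as in \cite{SPDHG}, so that the update is the deterministic one in expectation. They then build a Lyapunov function by averaging inequalities over all outcomes of the draw, with the variance absorbed by the residuals. The table of SAG is also a variable of which one random block is updated, but SAG has no extrapolation. A similar extrapolation appears in a lower bound on our Lyapunov function, applied to the subgradient-corrected direction that the proximal step provides.

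\subsection{Related work}

Schmidt, Le Roux and Bach \cite{SLB} treat $g=0$, uniform sampling and the step size $1/(16L)$, where $L=\max_iL_i$. They obtain an $O(n/k)$ rate for the averaged iterate and, if $f$ is $\mu$-strongly convex, the contraction factor $1-\min\{\mu/(16L),1/(8n)\}$. They also recommend the step size $1/L$, describe a proximal variant, and report large gains from non-uniform sampling. None of these three is covered by their theorem.

Morin and Giselsson \cite{MG} enlarged the admissible step sizes to $(0,1/(2L))$ for $g=0$ and uniform sampling. This is the widest range of which we are aware. They also showed that the gradient structure matters, since SAG needs far smaller steps on general cocoercive operators.

Proximal support for SAG is listed as unproven in the paper that introduced SAGA \cite{SAGA}. Driggs, Liang and Sch\"onlieb \cite{DLS} later established it, with step sizes that shrink as $n$ grows. The same restriction appears when SAG is viewed as an incremental aggregated gradient method with delays \cite{BHG,VGO}. Non-uniform sampling has been analyzed for unbiased methods \cite{XZ,QQR}. In particular, the theory in \cite{Schmidt15} concerns a variant of SAGA, although the experiments there use SAG. Biased estimators have also been studied inside other algorithms, recently in \cite{TN}. To our knowledge, no previous result gives a step size independent of $n$ for proximal SAG, or a step size of order $1/\bar L$ for SAG with importance sampling.

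Several ingredients of our proofs are known. Cross terms between the iterate and the table average occur in the Lyapunov function of \cite{SLB}. Conjugates and lower models at the table entries occur in \cite{SDCA,Finito,MISO,SAGA}. Kinetic energies are standard for inertial methods \cite{iPiano}. The view of a Lyapunov proof as a weighted sum of interpolation inequalities comes from performance estimation \cite{TB,UBTG,WF}.

\subsection{Our contributions}

\begin{enumerate}
\item \textbf{Proximal SAG with arbitrary probabilities (Theorem~\ref{thm:general}).} For every step size $\alpha<\min_i np_i/L_i$, we prove almost sure convergence, an $O(1/k)$ last-iterate rate, and a linear rate under quadratic growth. All constants are explicit.
\item \textbf{The exact threshold for uniform sampling (Theorem~\ref{thm:exact}).} Convergence extends to all $\alpha<2n/((2n-1)L)$. This range contains $1/L$ and is new even for $g=0$.
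\item \textbf{A matching negative result (Proposition~\ref{prop:neg}).} If $\alpha\ge\min_i 2np_i/((2-p_i)L_i)$, then SAG fails to converge in expected objective value on a strongly convex quadratic.
\end{enumerate}

\subsection{Organization of the Paper}

Section~\ref{sec:gap} recalls the facts we need about Fenchel--Young gaps, and Section~\ref{sec:problem} states the assumptions. Section~\ref{sec:general} presents the algorithm and analyzes it for arbitrary probabilities. Section~\ref{sec:exact} states the exact threshold. Section~\ref{sec:finding} gives the worst-case instance and explains how it determines the Lyapunov function. Section~\ref{sec:proof} completes the proof of the threshold.

\subsection{Notations}

Norms are Euclidean, and $\prox_{\alpha g}(x)=\arg\min_w g(w)+\|w-x\|^2/(2\alpha)$. The convex conjugate of $h$ is $h^*$. For a family $(w_i)_{i\le n}$ we write $\av(w_i)=\bar w=\frac1n\sum_iw_i$. The set of minimizers of $F$ is $X_\star$, and the minimum is $F_\star$.

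A \emph{state} is a pair $(x,y)$, where $y=(y_1,\dots,y_n)$ is the table. For a function $\V$ of the state, $\V_k$ is its value at iteration $k$ and $\V^+$ is its value after one more iteration. Its drift is
\[
\Delta\V=\E[\V^+\mid x,y]-\V .
\]

\section{Fenchel--Young gaps}\label{sec:gap}

We measure how outdated a stored gradient is by a duality gap.

\begin{definition}[Fenchel--Young gap]
For a convex function $h\colon\R^d\to\R$, let $e_h(x,y)=h(x)+h^*(y)-\ip yx$.
\end{definition}

If $\nabla h$ is $L$-Lipschitz, then $h^*$ is $1/L$-strongly convex \cite[Theorem 18.15]{BC}, and $x\in\partial h^*(\nabla h(x))$. This gives the first line of the next proposition. The second line is the case $y=\nabla h(x')$, and the third follows by adding two copies of the second.

\begin{proposition}\label{prop:smooth}
Let $h$ be convex with an $L$-Lipschitz gradient. For all $x,x',y$,
\begin{align}
e_h(x,y)&\ge\tfrac1{2L}\|\nabla h(x)-y\|^2,\qquad e_h(x,\nabla h(x))=0,\label{eq:gap}\\
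h(x)-h(x')-\ip{\nabla h(x')}{x-x'}&\ge\tfrac1{2L}\|\nabla h(x)-\nabla h(x')\|^2,\label{eq:breg}\\
\ip{\nabla h(x)-\nabla h(x')}{x-x'}&\ge\tfrac1L\|\nabla h(x)-\nabla h(x')\|^2.\label{eq:coco}
\end{align}
\end{proposition}

We also use the following form of the Robbins--Siegmund theorem.

\begin{proposition}[\cite{RS}]\label{prop:RS}
Let $(A_k)$ and $(B_k)$ be nonnegative and adapted to a filtration $(\mathcal G_k)$, with $\E[A_{k+1}\mid\mathcal G_k]\le A_k-B_k$. Then, almost surely, $A_k$ converges and $\sum_kB_k<\infty$.
\end{proposition}

\section{Problem Description and Assumptions}\label{sec:problem}

\begin{assumption}[Problem properties]\label{as:problem}
\leavevmode
\begin{itemize}
\item $n\ge2$, and each $f_i\colon\R^d\to\R$ is convex with an $L_i$-Lipschitz gradient, $L_i>0$.
\item $g\colon\R^d\to\R\cup\{+\infty\}$ is proper, closed and convex.
\item $X_\star$ is nonempty.
\end{itemize}
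\end{assumption}

\begin{assumption}[Initialization]\label{as:init}
$x_0\in\dom g$, and $y_i^0\in\dom f_i^*$ for all $i$.
\end{assumption}

A table of gradients satisfies Assumption~\ref{as:init}. So does the zero table when the $f_i$ are bounded below. The next assumption is used only for linear rates. It holds when $F$ is $\mu$-strongly convex.

\begin{assumption}[Quadratic growth]\label{as:qg}
There is $\mu>0$ such that $F(x)-F_\star\ge\frac\mu2\dist(x,X_\star)^2$ for all $x$.
\end{assumption}

\noindent\textbf{Centering at a minimizer.} Given $x_\star\in X_\star$, we may replace
\begin{align*}
f_i&\ \text{ by }\ f_i(x_\star+\cdot)-f_i(x_\star)-\ip{\nabla f_i(x_\star)}{\cdot},\\
g&\ \text{ by }\ g(x_\star+\cdot)-g(x_\star)+\ip{\nabla f(x_\star)}{\cdot},
\end{align*}
together with $x$ by $x-x_\star$ and $y_i$ by $y_i-\nabla f_i(x_\star)$. The algorithm below commutes with this substitution. Since $-\nabla f(x_\star)\in\partial g(x_\star)$, the centered problem satisfies
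\begin{equation}\label{eq:center}
x_\star=0,\qquad f_i\ge0=f_i(0),\qquad \nabla f_i(0)=0,\qquad f_i^*\ge0,\qquad g\ge0=g(0).
\end{equation}
In particular $F$ then stands for $F-F_\star$.

\section{Proximal SAG algorithm}\label{sec:general}

\begin{algorithm}[H]
\caption{Proximal Stochastic Average Gradient}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\alpha>0$ and probabilities $p_1,\dots,p_n>0$
\STATE \textbf{Initialize:} $x_0$ and $y^0=(y_1^0,\dots,y_n^0)$
\FOR{$k=0,1,2,\dots$}
\STATE $x_{k+1}=\prox_{\alpha g}(x_k-\alpha\bar y^k)$
\STATE Draw $i_{k+1}$ independently of the past, with $\mathbb P(i_{k+1}=i)=p_i$
\STATE $y_i^{k+1}=\nabla f_i(x_{k+1})$ if $i=i_{k+1}$, and $y_i^{k+1}=y_i^k$ otherwise
\ENDFOR
\end{algorithmic}
\end{algorithm}

The table is never reweighted by the probabilities. SAG is usually written with the table update first, which is Algorithm~\ref{alg} started from a table with one refreshed entry.

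Consider a state $(x,y)$. The next point $x'=\prox_{\alpha g}(x-\alpha\bar y)$ is a function of the state, and its optimality condition gives a subgradient:
\[
v=\frac{x-x'}\alpha,\qquad u=v-\bar y\in\partial g(x').
\]
We define
\begin{align*}
D&=g(x)-g(x')-\ip u{x-x'},& \K&=\tfrac\alpha2\|v\|^2+D,\\
e_i&=e_{f_i}(x,y_i),& e_i'&=e_{f_i}(x',y_i),
\end{align*}
and the residual $\Xi=\K+(F(x)-F_\star)+\bar e$. All of these quantities are nonnegative and unchanged by centering. Under Assumption~\ref{as:init} they are finite along the iterates.

For $g=0$ and uniform sampling, the extrapolated point $z=x-\alpha nv$ satisfies
\[
z^+=z-\alpha\big(\bar y+\nabla f_i(x')-y_i\big),\qquad \E[z^+\mid x,y]=z-\alpha\nabla f(x'),
\]
where $i$ is the index drawn. Thus $z$ takes a gradient step in expectation. A proximal step or non-uniform probabilities destroy this identity. The next lemma shows what remains: the direction $v$ still obeys an energy inequality, provided that $D$ is counted as part of the energy.

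\subsection{Convergence Proof}

We abbreviate
\[
G_i=\nabla f_i(x'),\quad H_i=\nabla f_i(x),\quad N_i=\|G_i-y_i\|^2,\quad J_i=f_i(x)-f_i(x')-\ip{G_i}{x-x'}.
\]
By Proposition~\ref{prop:smooth},
\begin{equation}\label{eq:basic}
N_i\le2L_ie_i',\qquad J_i\ge\tfrac1{2L_i}\|G_i-H_i\|^2,\qquad \E[e_i^+\mid x,y]=(1-p_i)e_i'.
\end{equation}

\begin{lemma}\label{lem:kinetic}
If index $i$ is drawn, then $\K^+\le\frac\alpha2\big\|v+\frac1n(G_i-y_i)\big\|^2$.
\end{lemma}

\begin{proof}
Let $x''$, $v^+$ and $u^+$ be the next values of $x'$, $v$ and $u$. Since $\bar y^+=\bar y+\frac1n(G_i-y_i)$, we have $v+\frac1n(G_i-y_i)=v^+-(u^+-u)$. We expand the square, drop $\|u^+-u\|^2$, and use $\alpha v^+=x'-x''$:
\begin{align*}
\tfrac\alpha2\|v^+-(u^+-u)\|^2&\ge\tfrac\alpha2\|v^+\|^2+\ip{u^+-u}{x''-x'}\\
&\ge\tfrac\alpha2\|v^+\|^2+\ip{u^+}{x''-x'}+g(x')-g(x'')=\K^+.
\end{align*}
The second inequality holds because $u\in\partial g(x')$.
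\end{proof}

\begin{lemma}\label{lem:drifts}
For the centered problem, let $\Phi=\av(f_i^*(y_i))$ and $S=\ip{\bar G+u}{x'}$. Then
\begin{align}
\Delta\big[\K+\av(p_ie_i)\big]&\le-D-\av\Big(p_i\big(p_ie_i'+J_i-\tfrac\alpha{2n}N_i\big)\Big),\label{eq:I1}\\
\Delta\big[F(x)-\bar e\big]&=-\alpha\|v\|^2-D+\av(p_ie_i'),\label{eq:I2}\\
\Delta\Big[\tfrac1{2\alpha}\|x\|^2-\av\big(f_i^*(y_i)/p_i\big)\Big]&=\bar e'-S-\tfrac\alpha2\|v\|^2.\label{eq:I3}
\end{align}
Moreover,
\begin{equation}\label{eq:I4}
S\ge F(x'),\qquad S\ge\av\big(\|G_i\|^2/L_i\big),\qquad 0\le\Phi\le\bar e-F(x)+\ip vx+D.
\end{equation}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item We average Lemma~\ref{lem:kinetic} over the $n$ outcomes:
\[
\Delta\K\le-D+\av\big(p_i\ip{G_i-y_i}{x-x'}\big)+\tfrac\alpha{2n}\av(p_iN_i).
\]
By the definitions of $e_i$, $e_i'$ and $J_i$,
\begin{equation}\label{eq:three}
e_i-e_i'=f_i(x)-f_i(x')-\ip{y_i}{x-x'}=J_i+\ip{G_i-y_i}{x-x'}.
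\end{equation}
We substitute this and add $\av(p_i\Delta e_i)$, where $\Delta e_i=(1-p_i)e_i'-e_i$. The result is \eqref{eq:I1}.

\item The first equality in \eqref{eq:three} gives $\Delta[f(x)-\bar e]=-\ip{\bar y}{x-x'}+\av(p_ie_i')$. Also,
\[
\ip{\bar y}{x-x'}=\alpha\|v\|^2-\ip u{x-x'}=\alpha\|v\|^2+D+g(x')-g(x).
\]
Together these give \eqref{eq:I2}.

\item We have $f_i^*(G_i)=\ip{G_i}{x'}-f_i(x')$ and $f_i^*(y_i)=e_i'+\ip{y_i}{x'}-f_i(x')$. Hence
\[
\Delta\big[f_i^*(y_i)/p_i\big]=\ip{G_i-y_i}{x'}-e_i'.
\]
Since $x=x'+\alpha v$, we also have $\Delta[\frac1{2\alpha}\|x\|^2]=-\ip v{x'}-\frac\alpha2\|v\|^2$. We subtract and use $v-\bar y=u$ to obtain \eqref{eq:I3}.

\item Convexity and \eqref{eq:center} give $\ip{G_i}{x'}\ge f_i(x')$ and $\ip u{x'}\ge g(x')\ge0$. Inequality \eqref{eq:coco} gives $\ip{G_i}{x'}\ge\|G_i\|^2/L_i$. This proves both bounds on $S$. Finally, $\Phi=\bar e-f(x)+\ip{v-u}x$, and
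\[
\ip ux=\ip u{x'}+g(x)-g(x')-D\ge g(x)-D.\qedhere
\]
\end{enumerate}
\end{proof}

The passage from a Lyapunov function to convergence is the same in both theorems, so we state it once. The almost sure part is the usual stochastic Fej\'er argument \cite{CP}.

\begin{lemma}\label{lem:conv}
Let Assumptions~\ref{as:problem} and~\ref{as:init} hold. Suppose that there are constants $\sigma,c_1,c_2,c_3>0$ and, for each $x_\star\in X_\star$, a function $\V$ of the state such that, with $r=\|x-x_\star\|$,
\begin{equation}\label{eq:hyp}
\Delta\V\le-c_1\Xi,\qquad \V\ge c_2r^2,\qquad -c_3\big(\Xi+r\sqrt\Xi\big)\le\V-\sigma r^2\le c_3\Xi.
\end{equation}
Then $x_k$ converges almost surely to a point of $X_\star$. Under Assumption~\ref{as:qg}, $\E\,\Xi_k\to0$ linearly.
\end{lemma}

\begin{proof}
Fix $x_\star$. By Proposition~\ref{prop:RS}, almost surely $\V_k$ converges and $\Xi_k\to0$. The second condition shows that $(x_k)$ is bounded, and the third then shows that $\|x_k-x_\star\|$ converges. With probability one this holds for all points of a countable dense subset of $X_\star$, and hence for all of $X_\star$. Since $F(x_k)\to F_\star$ and $F$ is closed, any cluster point $\hat x$ belongs to $X_\star$. Then $\|x_k-\hat x\|$ converges, and its limit is $0$.

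For the linear rate, let $\V^\flat$ be the infimum of $\V$ over $x_\star\in X_\star$. For every $x_\star$ we have $\E[(\V^\flat)^+\mid x,y]\le\V-c_1\Xi$. As $\Xi$ does not depend on $x_\star$, it follows that $\Delta\V^\flat\le-c_1\Xi$, and in particular $c_1\Xi\le\V^\flat$. Choosing $x_\star$ as the projection of $x$ gives $\V^\flat\le(2\sigma/\mu+c_3)\Xi$. So $\E\V^\flat_k$ decreases geometrically, and it bounds $c_1\E\,\Xi_k$.
\end{proof}

\begin{theorem}\label{thm:general}
Let Assumptions~\ref{as:problem} and~\ref{as:init} hold. Let $q=\min_ip_i$, and suppose that for some $\tau\in(0,1)$,
\begin{equation}\label{eq:step}
\alpha L_i\le(1-\tau)\,np_i\qquad\text{for all } i.
\end{equation}
Define
\[
R_0=\frac{\dist(x_0,X_\star)^2}{2\alpha}+\frac3q\big(F(x_0)-F_\star\big)+\frac4{\tau q^2}\Big(\K_0+\av\big(p_ie_{f_i}(x_0,y_i^0)\big)\Big).
\]
Then the iterates of Algorithm~\ref{alg} converge almost surely to a point of $X_\star$, and
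\begin{equation}\label{eq:sublinear}
\E F(x_k)-F_\star\le\frac{2R_0}{\tau(k+1)}.
\end{equation}
If Assumption~\ref{as:qg} also holds, then
\begin{equation}\label{eq:linear}
\E F(x_k)-F_\star\le\frac{qR_0}2(1-\rho)^k,\qquad \frac1\rho=1+\max\Big\{\frac4{\tau q},\ \frac2q+\frac1{\alpha\mu}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
We center at $x_\star\in X_\star$ and set $\varepsilon=\tau q/2$ and $s=\tau q^2/4=\varepsilon q/2$. With $U=\av((p_i-\varepsilon)e_i)\ge0$, we consider the energy and the Lyapunov function
\begin{align*}
W&=\K+\varepsilon F(x)+U,\\
\V&=W+s\Big(\tfrac1{2\alpha}\|x\|^2-\av\big(f_i^*(y_i)/p_i\big)\Big)+sF(x)+\tfrac\varepsilon2U.
\end{align*}
\begin{enumerate}
\item \emph{The energy decreases.} By \eqref{eq:basic} and \eqref{eq:step}, $\frac\alpha{2n}N_i\le(1-\tau)p_ie_i'$. We add $\varepsilon$ times \eqref{eq:I2} to \eqref{eq:I1}, drop $J_i\ge0$, and use $\varepsilon\le\tau p_i/2$:
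\begin{equation}\label{eq:W}
\Delta W\le-\varepsilon\alpha\|v\|^2-(1+\varepsilon)D-\tfrac\tau2\av(p_i^2e_i')\le-2\varepsilon\K-\tfrac\tau2\av(p_i^2e_i').
\end{equation}

\item \emph{The Lyapunov function decreases.} We add $s$ times \eqref{eq:I3} to \eqref{eq:W}. Since $s\le\tau p_i^2/4$ and $S\ge F(x')$, the right-hand side is at most
\[
-2\varepsilon\K-sF(x')-\tfrac\tau4\av(p_i^2e_i').
\]
Now $\frac\tau4p_i^2\ge\frac\varepsilon2(p_i-\varepsilon)$, so \eqref{eq:basic} gives $\frac\tau4\av(p_i^2e_i')\ge\frac\varepsilon2\E[U^+\mid x,y]$. Adding the drift of $sF(x)+\frac\varepsilon2U$, we obtain
\begin{equation}\label{eq:V}
\Delta\V\le-\mathcal R,\qquad \mathcal R:=2\varepsilon\K+sF(x)+\tfrac\varepsilon2U\ge\tfrac\varepsilon2W.
\end{equation}

\item \emph{Lower bound.} As $f_i^*\ge0$, we have $s\av(f_i^*(y_i)/p_i)\le\frac\varepsilon2\Phi$. By \eqref{eq:I4},
\[
\V\ge\tfrac\alpha2\|v\|^2-\tfrac\varepsilon2\ip vx+\tfrac s{2\alpha}\|x\|^2+\big(1-\tfrac\varepsilon2\big)D+\varepsilon F(x)+\av\big((p_i-\tfrac32\varepsilon)e_i\big).
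\]
The first two terms add up to at least $-\varepsilon^2\|x\|^2/(8\alpha)$. Since $\varepsilon^2\le s$ and $p_i\ge\frac32\varepsilon$, we get
\begin{equation}\label{eq:low}
\V\ge\varepsilon F(x)+\tfrac{3s}{8\alpha}\|x\|^2.
\end{equation}

\item \emph{Upper bound.} Dropping the conjugate term gives
\begin{equation}\label{eq:up}
\V\le\K+(\varepsilon+s)F(x)+\big(1+\tfrac\varepsilon2\big)U+\tfrac s{2\alpha}\|x\|^2.
\end{equation}
We have $(\varepsilon+s)/s\le3/q$ and $(1+\frac\varepsilon2)(p_i-\varepsilon)\le p_i$. Hence $\V_0\le sR_0$ when $x_\star$ is the projection of $x_0$ onto $X_\star$.
\end{enumerate}

By \eqref{eq:W}, $\E W_k$ is nonincreasing. Summing \eqref{eq:V} therefore gives
\[
(k+1)\,\varepsilon\,\E F(x_k)\le(k+1)\E W_k\le\sum_{j=0}^k\E W_j\le\frac{2sR_0}\varepsilon.
\]
This is \eqref{eq:sublinear}, because $2s/\varepsilon^2=2/\tau$.

The conditions \eqref{eq:hyp} hold with $\sigma=s/(2\alpha)$. Indeed, \eqref{eq:V}, \eqref{eq:low} and \eqref{eq:up} give all of them except the lower bound on $\V-\sigma r^2$, and that bound follows from $\V-\sigma r^2\ge-\frac\varepsilon2\Phi$ and \eqref{eq:I4}. Lemma~\ref{lem:conv} then gives almost sure convergence.

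Finally, let Assumption~\ref{as:qg} hold, and let $\V^\flat$ be as in the proof of Lemma~\ref{lem:conv}. As $\mathcal R$ does not depend on $x_\star$, we have $\Delta\V^\flat\le-\mathcal R$. In \eqref{eq:up} we choose $x_\star$ as the projection of $x$, so that the last term is at most $sF(x)/(\alpha\mu)$. Comparing coefficients with those of $\mathcal R$ gives
\[
\V^\flat\le\max\Big\{\frac1{\tau q},\ 1+\frac2q+\frac1{\alpha\mu},\ 1+\frac4{\tau q}\Big\}\mathcal R=\frac{\mathcal R}\rho.
\]
Thus $\E\V_k^\flat\le(1-\rho)^ksR_0$. Together with \eqref{eq:low} and $s/\varepsilon=q/2$, this proves \eqref{eq:linear}.
\end{proof}

\begin{remark}
Almost sure convergence does not need Assumption~\ref{as:init}. That assumption holds once every index has been drawn, and the strong Markov property lets us restart the analysis at that time.
\end{remark}

\subsection{Parameters analysis}

The term $\K_0$ vanishes if $y^0=0$ and $x_0$ minimizes $g$. Examples are any feasible $x_0$ when $g$ is an indicator function, and $x_0=0$ when $g$ is a norm. In that case $e_{f_i}(x_0,0)=f_i(x_0)-\inf f_i$. Three choices of parameters are worth recording.

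\begin{enumerate}
\item \emph{Uniform sampling with $\alpha=1/(2L)$.} Here $\tau=\frac12$. With the initialization above,
\[
\E F(x_k)-F_\star\le\frac4{k+1}\Big(L\dist(x_0,X_\star)^2+3n\big(F(x_0)-F_\star\big)+8n\av\big(f_i(x_0)-\inf f_i\big)\Big),
\]
and $1/\rho=1+\max\{8n,\,2n+2L/\mu\}$. These are the orders obtained in \cite{SLB} for $g=0$, now for composite problems and for the last iterate.

\item \emph{Sampling proportionally to $L_i$.} Condition \eqref{eq:step} allows every $\alpha<1/\bar L$.

\item \emph{The mixture $p_i=(L_i+\bar L)/(2n\bar L)$ with $\alpha=1/(4\bar L)$.} Here $\tau=\frac12$ and $q\ge1/(2n)$, so
\[
1/\rho\le1+\max\{16n,\ 4n+4\bar L/\mu\}.
\]
The complexity therefore depends on the mean smoothness constant rather than the largest one.
\end{enumerate}

\section{The exact threshold for uniform sampling}\label{sec:exact}

For uniform sampling, Theorem~\ref{thm:general} stops just short of $\alpha=1/L$. The true limit is slightly larger:
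\[
\alpha_\star=\frac{2n}{(2n-1)L}.
\]
At $n=1$ this formula returns the classical bound $2/L$ for the proximal gradient method.

\begin{theorem}\label{thm:exact}
Let $n\ge2$, $p_i=1/n$ and $L_i=L$ for all $i$.
\begin{enumerate}
\item[(a)] Let $0<\alpha<\alpha_\star$, and let Assumptions~\ref{as:problem} and~\ref{as:init} hold. Then the iterates of Algorithm~\ref{alg} converge almost surely to a point of $X_\star$, and
\begin{equation}\label{eq:sum}
\sum_{k=0}^\infty\big(\E F(x_k)-F_\star\big)\le\frac3{1-\alpha/\alpha_\star}\Big(\frac{\dist(x_0,X_\star)^2}{2\alpha}+3n\big(F(x_0)-F_\star\big)+4n\bar e_0+n^2\K_0\Big).
\end{equation}
Under Assumption~\ref{as:qg}, $\E F(x_k)\to F_\star$ linearly.
\item[(b)] Let $\alpha\ge\alpha_\star$. There is a strongly convex quadratic instance with $g=0$ and $y^0=0$ on which $\E F(x_k)$ does not converge to $F_\star$.
\end{enumerate}
\end{theorem}

\begin{proof}
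Part (b) is the case $p_i=1/n$ of Proposition~\ref{prop:neg}. Part (a) is proved in Section~\ref{sec:proof}.
\end{proof}

By convexity, \eqref{eq:sum} gives an $O(1/k)$ rate for the averaged iterate throughout the range.

\subsection{Parameters analysis}

The step size $1/L$ is admissible for every $n$, and no $\gamma/L$ with $\gamma>1$ is. At $\alpha=1/L$, however, the margin $1-\alpha/\alpha_\star$ is only $1/(2n)$, so the bound \eqref{eq:sum} is about $n$ times larger than at $\alpha=1/(2L)$. Identity \eqref{eq:exactsum} below shows that this loss really occurs. For worst-case guarantees, a fixed fraction of $1/L$ is the better choice.

\section{Finding the Lyapunov function}\label{sec:finding}

The weights in Section~\ref{sec:proof} were found by hand. We first solve one instance exactly, and then keep only inequalities that are equalities on it.

\subsection{A negative result}

\begin{proposition}\label{prop:neg}
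Let $d=n$, $g=0$ and $f_i(x)=\frac{L_i}2x_{(i)}^2$, where $x_{(i)}$ is the $i$-th coordinate. Start from $x_0=(1,\dots,1)$ and $y^0=0$. If
\[
\alpha\ge\frac{2np_j}{(2-p_j)L_j}\qquad\text{for some } j,
\]
then $\E F(x_k)$ does not converge to $F_\star=0$. If the inequality is strict, then $\E F(x_k)$ is unbounded.
\end{proposition}

\begin{proof}
Each table entry $y_i$ is a multiple of the $i$-th basis vector. Let $\xi=x_{(j)}$, and let $L_j\eta$ be the $j$-th coordinate of $y_j$. With $p=p_j$ and $c=\alpha L_j/n$, one iteration reads
\[
\xi'=\xi-c\eta,\qquad
\eta^+=\begin{cases}\xi'&\text{with probability } p,\\ \eta&\text{with probability } 1-p.\end{cases}
\]
Let $t\ge1$ be geometric with parameter $p$, and define
\[
Q(\xi,\eta)=\E(\xi-tc\eta)^2=\xi^2-\frac{2c}p\,\xi\eta+\frac{(2-p)c^2}{p^2}\,\eta^2.
\]
Conditioning on whether $t=1$ gives $Q(\xi,\eta)=p\,\xi'^2+(1-p)Q(\xi',\eta)$. On the other hand, the expected next value of $Q$ is $pQ(\xi',\xi')+(1-p)Q(\xi',\eta)$. Therefore
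\begin{equation}\label{eq:Q}
\Delta Q=p\big(Q(\xi',\xi')-\xi'^2\big)=2c\Big(\frac{(2-p)c}{2p}-1\Big)\xi'^2.
\end{equation}
The hypothesis says that this coefficient is nonnegative, so $\E Q_k\ge Q_0=1$ for all $k$.

Since $c\eta_k=\xi_k-\xi_{k+1}$, we have $Q_k\le C(\xi_k^2+\xi_{k+1}^2)$ for a constant $C$. Hence $\E\xi_k^2$ cannot tend to $0$, and neither can $\E F(x_k)\ge\frac{L_j}{2n}\E\xi_k^2$.

Suppose that the coefficient is positive and $\E\xi_k^2$ is bounded. Then $\E Q_k$ is bounded, and \eqref{eq:Q} gives $\sum_k\E\xi_k^2<\infty$. This contradicts the previous paragraph.
\end{proof}

So the range of step sizes in Theorem~\ref{thm:general} cannot be enlarged by more than the factor $2/(2-\max_ip_i)$. Now take $p_i=1/n$, $L_i=L$ and $\alpha<\alpha_\star$ in the same instance. Then \eqref{eq:Q} shows that $\E\xi_k^2$ is summable, so $\E Q_k\to0$. Summing \eqref{eq:Q} over $k$ and over the coordinates gives
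\begin{equation}\label{eq:exactsum}
\sum_{k=1}^\infty\E F(x_k)=\frac{n\,F(x_0)}{2\alpha L\,(1-\alpha/\alpha_\star)}.
\end{equation}
The dependence of \eqref{eq:sum} on the margin is therefore sharp.

\subsection{The missing inequality}

On this instance, the inequalities in \eqref{eq:basic}, Lemma~\ref{lem:kinetic} and the bound $S\ge\av(\|G_i\|^2)/L$ are all equalities. Near the threshold, the relevant loss in the proof of Theorem~\ref{thm:general} is the discarded term $J_i$. On the instance, the gradients change by exactly
\[
G_i-H_i=-c\,y_i,\qquad c=\alpha L/n.
\]
This suggests bounding $J_i$ from below through $\|G_i-H_i+cy_i\|^2\ge0$. The resulting cross term turns out to be a drift, up to terms that we already control.

\section{Convergence proof for uniform sampling}\label{sec:proof}

We center at $x_\star\in X_\star$. We also divide $f_i$, $g$ and $y_i$ by $L$ and replace $\alpha$ by $a=\alpha L$. The iterates $x_k$ are unchanged, and now $L=1$. Set
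\[
c=\frac an,\qquad Y=\av(\|y_i\|^2),\qquad \Gamma=\av(\|G_i\|^2),\qquad Z=\av(\ip{H_i}{y_i}).
\]

\begin{lemma}\label{lem:T}
The function $T=\frac c2(Y-2Z)+\frac{ac}2Y$ satisfies
\begin{equation}\label{eq:I5}
\Delta T\le\bar J-\frac c{2n}\bar N+\frac{c^2}2\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Each entry is refreshed with probability $1/n$, so
\[
\Delta Y=\frac{\Gamma-Y}n,\qquad \Delta Z=\av(\ip{G_i-H_i}{y_i})+\frac{\Gamma-\av(\ip{G_i}{y_i})}n.
\]
Since $2\big(\Gamma-\av(\ip{G_i}{y_i})\big)=\bar N+\Gamma-Y$, it follows that
\[
\Delta T=-c\av(\ip{G_i-H_i}{y_i})-\frac c{2n}\bar N+\frac{c^2}2(\Gamma-Y).
\]
By Young's inequality and \eqref{eq:basic}, the first term is at most
\[
\tfrac12\av(\|G_i-H_i\|^2)+\tfrac{c^2}2Y\le\bar J+\tfrac{c^2}2Y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
Let $\kappa=\alpha/\alpha_\star=a(1-\frac1{2n})<1$, and choose
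\[
\theta=\frac{1-\kappa}3,\qquad s=\frac{ac}2+\theta,\qquad w=1-a+c-\theta,\qquad \varepsilon=w-s.
\]
The weight $\varepsilon$ may be negative. We consider the Lyapunov function
\[
\V=\V^\circ+\frac\theta n\big(F(x)+\bar e\big),\qquad
\V^\circ=n\K+\varepsilon F(x)+(1-\varepsilon)\bar e+s\Big(\frac{\|x\|^2}{2an}-\Phi\Big)+T.
\]
\begin{enumerate}
\item \emph{The weights.} Since $\kappa=a-c/2$, expanding the product on the right verifies that
\begin{equation}\label{eq:factor}
1-a+c-\frac{ac}2\Big(1-\frac1{2n}\Big)=(1-\kappa)\Big(1+\frac c2\Big)=3\theta\Big(1+\frac c2\Big).
\end{equation}
This factorization is the source of the threshold. It implies
\begin{equation}\label{eq:weights}
\varepsilon+\frac s{2n}=1-a+c-\theta-s\Big(1-\frac1{2n}\Big)\ge\theta,\qquad 0<w<1.
\end{equation}
For $n\ge2$ we have $a<4/3$ and $c<2/3$. Hence $0<s<\frac49+\frac13<1$ and $-\frac14\le\varepsilon\le1$.

\item \emph{The drift.} We multiply \eqref{eq:I1} by $n$ and add \eqref{eq:I5}. The terms $\bar J$ cancel. Using $a\ge c$ and $\bar N\le2\bar e'$, we get
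\begin{align*}
\Delta[n\K+\bar e+T]&\le-nD-\frac{\bar e'}n+\frac{a-c}{2n}\bar N+\frac{c^2}2\Gamma\\
&\le-nD-\frac{1-a+c}n\,\bar e'+\frac{c^2}2\Gamma.
\end{align*}
We now add $\varepsilon$ times \eqref{eq:I2} and $s/n$ times \eqref{eq:I3}. Both are identities, so the sign of $\varepsilon$ does not matter. Since $\varepsilon+s=1-a+c-\theta$,
\[
\Delta\V^\circ\le-(n+\varepsilon)D-\Big(\varepsilon+\frac s{2n}\Big)a\|v\|^2-\frac\theta n\bar e'-\frac snS+\frac{c^2}2\Gamma.
\]
Here $s/n=c^2/2+\theta/n$. By \eqref{eq:I4}, $S\ge\Gamma$ and $S\ge F(x')$. With \eqref{eq:weights} this gives
\[
\Delta\V^\circ\le-D-\theta a\|v\|^2-\frac\theta n\big(F(x')+\bar e'\big).
\]
As $\E[\bar e^+\mid x,y]\le\bar e'$, we conclude that
\begin{equation}\label{eq:drift2}
\Delta\V\le-D-\theta a\|v\|^2-\frac\theta n\big(F(x)+\bar e\big)\le-\frac\theta n\,\Xi.
\end{equation}

\item \emph{Lower bound.} We insert the upper bound on $\Phi$ from \eqref{eq:I4} and complete the square. The extrapolated point $x-anv$ appears:
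\[
\V^\circ\ge\Big[\frac s{2an}\|x-anv\|^2+\frac{(1-s)an}2\|v\|^2\Big]+(n-s)D+\big[wF(x)+(1-w)\bar e+T\big].
\]
Minimizing over $v$ shows that the first bracket is at least $\frac{s(1-s)}{2an}\|x\|^2$.

For the second bracket, let $h=\av(\|H_i\|^2)$ and $m=\av(\|H_i-y_i\|^2)$. By \eqref{eq:gap} and \eqref{eq:center},
\begin{equation}\label{eq:hm}
h\le2F(x),\qquad m\le2\bar e,\qquad T=\frac c2(m-h)+\frac{ac}2Y.
\end{equation}
So twice the second bracket is at least
\[
(1-a-\theta)h+(a+\theta)m+acY.
\]
The Cauchy--Schwarz inequality applied to $H_i=(H_i-y_i)+y_i$ gives $am+acY\ge\frac{ac}{1+c}h$. The last display is therefore at least
\[
\Big(\frac{1-a+c}{1+c}-\theta\Big)h.
\]
By \eqref{eq:factor}, $1-a+c\ge3\theta(1+c/2)\ge\theta(1+c)$, so this is nonnegative. Hence
\begin{equation}\label{eq:low2}
\V\ge\V^\circ\ge\frac{s(1-s)}{2an}\|x\|^2.
\end{equation}

\item \emph{Upper bound.} From \eqref{eq:hm} and $Y\le2h+2m$, we get
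\[
-cF(x)\le T\le c\,\bar e+2ac\big(F(x)+\bar e\big).
\]
We use $\Phi\ge0$, $\theta/n\le\frac16$, $c\le\frac23$, $ac\le\frac89$ and $-\frac14\le\varepsilon\le1$ to obtain
\begin{equation}\label{eq:up2}
\V\le\frac s{2an}\|x\|^2+n\K+3F(x)+4\bar e.
\end{equation}
\end{enumerate}

Summing \eqref{eq:drift2} and using $\V\ge0$ gives $\sum_k\E F(x_k)\le n\V_0/\theta$. We choose $x_\star$ as the projection of $x_0$, bound $\V_0$ by \eqref{eq:up2} with $s\le1$, and undo the scaling. This is \eqref{eq:sum}.

The conditions \eqref{eq:hyp} hold with $\sigma=s/(2an)$. They follow from \eqref{eq:drift2}, \eqref{eq:low2} and \eqref{eq:up2}, together with the bounds $T\ge-cF(x)$ and $\Phi\le\bar e+D+\|v\|\|x\|$. Lemma~\ref{lem:conv} gives the remaining claims.
\end{proof}

\begin{remark}
The proof can be checked on the instance of Proposition~\ref{prop:neg}. At $\alpha=\alpha_\star$ we have $\theta=0$, and $\V$ equals $\frac a{2n}$ times the sum of the forms $Q$ over the coordinates. Its drift is zero, in agreement with \eqref{eq:Q}.
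\end{remark}

\section{Conclusion and Perspectives}

SAG keeps its complexity when a proximal step is added, and it benefits from importance sampling without any reweighting of its table. With uniform sampling, it converges in expected objective value on all convex problems exactly when $\alpha<2n/((2n-1)L)$.

Several questions remain open.
\begin{itemize}
\item \textbf{Exact threshold for non-uniform sampling.} We have located it only between $\min_inp_i/L_i$ and $\min_i2np_i/((2-p_i)L_i)$.
\item \textbf{Sample paths above the threshold.} Proposition~\ref{prop:neg} concerns expectations. It does not exclude almost sure convergence for somewhat larger step sizes.
\item \textbf{The last iterate near the threshold.} For $1/L\le\alpha<\alpha_\star$, we prove that the last iterate converges, but without quadratic growth our $O(1/k)$ rate applies only to the averaged iterate.
\item \textbf{Nonconvex regularizers.} Lemma~\ref{lem:kinetic} uses the convexity of $g$. It is natural to ask whether a weak Minty condition, as in \cite{WF}, can replace it.
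\end{itemize}

\end{document}
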